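\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Type, cotype and random signs in Dirichlet series:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carando, Marceca, Scotti and Tradacete characterized type 2 and cotype 2 by the
random unconditionality of the systems $(x_nn^{-s})_n$ in the Hardy space
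$\Ha_2(X)$. We give a short proof of their theorem which needs no summing
operators, no finite representability and no It\^o--Nisio theorem. The same proof
works in $\Ha_p(X)$, with $2\le p<\infty$ for type and $1\le p\le 2$ for cotype.
This answers a question of those authors.
\end{abstract}

\section{Introduction}

This note concerns the effect of random signs on a Dirichlet series
$D=\sum_n x_nn^{-s}$ with coefficients in a complex Banach space $X$. Let
$(\eps_n)_n$ be independent uniform signs and put
$D^\eps=\sum_n\eps_nx_nn^{-s}$. We compare the Hardy space $\Ha_p(X)$ with its
randomized version from \cite{CDS},
\[
\Ha_p^{rad}(X)=\{D:\ D^\eps\in\Ha_p(X)\text{ almost surely}\}.
\]
A sequence $(y_n)_n$ in a Banach space is \emph{RUC} (random unconditionally
convergent, \cite{BKPS}) if some constant $K$ satisfies
\[
\E\Big\|\sum_n\eps_na_ny_n\Big\|\le K\Big\|\sum_na_ny_n\Big\|
\]
for all finitely supported scalar sequences $(a_n)_n$. It is \emph{RUD} (random
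unconditionally divergent, \cite{LAT}) if instead
$\|\sum_na_ny_n\|\le K\,\E\|\sum_n\eps_na_ny_n\|$. We prove the following two
results.

\begin{thmA}
Let $2\le p<\infty$. These conditions on $X$ are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item every system $(x_nn^{-s})_n$ with $x_n\in X$ is RUC in $\Ha_p(X)$;
\item $\Ha_p(X)\subset\Ha_p^{rad}(X)$;
\item $X$ is of type $2$.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $1\le p\le2$. These conditions on $X$ are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item every system $(x_nn^{-s})_n$ with $x_n\in X$ is RUD in $\Ha_p(X)$;
\item $\Ha_p^{rad}(X)\subset\Ha_p(X)$;
\item $X$ is of cotype $2$.
\end{enumerate}
\end{thmB}

The case $p=2$ is the main theorem of Carando, Marceca, Scotti and Tradacete
\cite{CMST}. For $p>2$ they deduce from (a) in Theorem~A that $X$ has every type
$r<2$, and they leave open whether it has type $2$ (see
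\cite[Theorem~4.3]{CMST} and the lines before it).

Their proof obtains the sufficiency of type $2$ from the theory of $2$-summing
operators, and handles infinite series with the It\^o--Nisio theorem. Its deepest
part is the necessity. Following Arendt and Bu \cite{AB}, they test the
hypothesis on polynomials built from disjointly supported functions, and then
exchange the signs for Gaussian variables. The exchange relies on the
Maurey--Pisier comparison of Gaussian and Rademacher averages, so finite cotype
has to be established first. This takes a separate study of the spaces $L_r$ and
the Maurey--Pisier theorem on finite representability \cite{MP}. For Gaussian
averages and $p=2$ the corresponding polynomial inequalities were characterized
earlier; see Geiss and Junge \cite[Theorems 1 and 2, Example 3]{GJ}. To use
those results one must still pass between signs and Gaussian variables.

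Our main point is that the necessity needs neither Gaussian variables nor any
prior information on $X$. Randomizing the test polynomial for $x_1,\dots,x_N$
gives exactly a sum $\sum_k\xi_kx_k$, where the $\xi_k$ are independent and have
bounded fourth moments. In every Banach space such a sum dominates
$\sum_k\eps_kx_k$ by Jensen's inequality, and type $2$ follows. The opposite
estimate loses only the \emph{square root} of the cotype $2$ constant on $N$
vectors. This loss can be absorbed, and cotype $2$ follows. The sufficiency is a
finite Fourier transform, and one argument with Fej\'er means deals with infinite
series in both theorems. Several of the individual devices are classical, and we
credit them where they appear. Beyond textbook analysis and probability, we
quote only the three inequalities listed in Section~\ref{sec-def}.

Section~\ref{sec-def} fixes the notation and describes both spaces through
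Fej\'er means. Section~\ref{sec-rcp} reduces conditions (a) and (b) to an
inequality for polynomials. Section~\ref{sec-type} identifies that inequality
with type or cotype $2$.

\section{Definitions and basic facts}\label{sec-def}

Throughout, $X\neq\{0\}$ and $1\le p<\infty$, and tori carry their Haar
probability measures. Let $\alpha(n)=(\alpha_i(n))_i$ be the sequence of
exponents in the prime factorization of $n$. The series $D=\sum_nx_nn^{-s}$
belongs to $\Ha_p(X)$ if $\sum_nx_nz^{\alpha(n)}$ is the Fourier series of some
$f\in L_p(\T^\N,X)$, and then $\|D\|_p=\|f\|_{L_p}$. This is a Banach space on
which every coefficient map is continuous.

For a finite family $x=(x_k)_k$ in $X$ put
\[
R(x)=\Big(\E\Big\|\sum_k\eps_kx_k\Big\|^2\Big)^{1/2},
\qquad |x|_2=\Big(\sum_k\|x_k\|^2\Big)^{1/2}.
\]
The space $X$ has \emph{type $2$} with constant $T$ if $R(x)\le T|x|_2$ for all
$x$, and \emph{cotype $2$} with constant $C$ if $|x|_2\le CR(x)$ for all $x$. For
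a Dirichlet polynomial $P$ with coefficient family $x$ we write $R(P)=R(x)$.

We use three standard inequalities (see \cite[11.1 and 12.2]{DJT} and
\cite[Chapter~1]{Kah}).
\begin{itemize}
\item \emph{Kahane's inequality.} The quantity
$(\E\|\sum_k\eps_kx_k\|^p)^{1/p}$ is equivalent to $R(x)$, in every Banach space,
with constants depending only on $p$.
\item \emph{The contraction principle.} For real scalars,
$R((a_kx_k)_k)\le\max_k|a_k|\,R(x)$. For complex scalars this holds with an
extra factor $2$.
\item \emph{The Paley--Zygmund inequality.} If $Z\ge0$ and $0<\E Z^2<\infty$,
then $\Pp(Z\ge\frac12\E Z)\ge(\E Z)^2/(4\E Z^2)$.
\end{itemize}
Let $P=\sum_nx_nn^{-s}$ be a polynomial. As in \cite[Proposition~2.6]{CMST}, the
first two inequalities and Fubini's theorem give
\begin{equation}\label{mean}
\E\|P^\eps\|_p\sim\big(\E\|P^\eps\|_p^p\big)^{1/p}
=\Big(\int_{\T^\N}\E\Big\|\sum_n\eps_nz^{\alpha(n)}x_n\Big\|^pdz\Big)^{1/p}
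\sim R(P),
\end{equation}
with constants depending only on $p$. By Kahane's inequality in $\Ha_p(X)$ and
the Paley--Zygmund inequality, there is then $c=c(p)>0$ with
\begin{equation}\label{prob}
\Pp\big(\|P^\eps\|_p\ge cR(P)\big)\ge c.
\end{equation}

\subsection{Fej\'er means and the space $\Ha_p^{rad}(X)$}

Put $\lambda_m(n)=\prod_{i\le m}(1-\alpha_i(n)/m)_+$ if $\alpha_i(n)=0$ for all
$i>m$, and $\lambda_m(n)=0$ otherwise. Then $0\le\lambda_m(n)\le 1$, and
$\lambda_m(n)\to1$ as $m\to\infty$. The Fej\'er means of a formal series
$D=\sum_nx_nn^{-s}$ are the polynomials
\[
\sigma_mD=\sum_n\lambda_m(n)x_nn^{-s}.
\]
On $L_p(\T^\N,X)$, this operation integrates out the variables $z_i$ with $i>m$
and convolves with a Fej\'er kernel in each of the others. So it is a
contraction, and it tends strongly to the identity because trigonometric
polynomials are dense. By the contraction principle it is also a contraction
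for $R$.

\begin{lemma}\label{fejer}
Let $D$ be a formal Dirichlet series.
\begin{enumerate}[label=\rm(\roman*)]
\item $D\in\Ha_p(X)$ if and only if $(\sigma_mD)_m$ is Cauchy for $\|\cdot\|_p$.
\item $D\in\Ha_p^{rad}(X)$ if and only if $(\sigma_mD)_m$ is Cauchy for $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $D\in\Ha_p(X)$, then $\sigma_mD\to D$. Conversely, a limit of
$(\sigma_mD)_m$ in $\Ha_p(X)$ has the same coefficients as $D$.

(ii) If $D\in\Ha_p^{rad}(X)$, the random polynomials
$(\sigma_mD)^\eps=\sigma_m(D^\eps)$ converge almost surely in $\Ha_p(X)$. Hence
they are Cauchy in probability, and \eqref{prob} forces
$R(\sigma_mD-\sigma_lD)\to0$ as $m,l\to\infty$. Conversely, if the latter holds,
they are Cauchy in mean by \eqref{mean}. A subsequence then converges almost
surely in $\Ha_p(X)$, and its limit has the coefficients of $D^\eps$.
\end{proof}

\section{The random convergence and divergence properties}\label{sec-rcp}

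Lemma~\ref{fejer} lets us treat convergence and divergence together. Let $A$ and
$B$ be the two norms $R$ and $\|\cdot\|_p$ on Dirichlet polynomials, in either
order. Write $\Ha_A$ for the set of series whose Fej\'er means are Cauchy for
$A$, and define $\Ha_B$ likewise. The next statement corresponds to
\cite[Propositions 3.1 and 3.6]{CMST}. As there, we glue bad polynomials
together, but here a single series refutes both (a) and (b).

\begin{proposition}\label{reduction}
These conditions are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item for each $(x_n)_n\subset X$ there is $K$ such that $A\le KB$ on the linear
span of $(x_nn^{-s})_n$;
\item $\Ha_B\subset\Ha_A$;
\item there is $K$ such that $A(P)\le KB(P)$ for all Dirichlet polynomials $P$.
\end{enumerate}
\end{proposition}

\begin{definition}[\cite{CMST}]
The space $X$ has the $\Ha_p$ random convergence property ($\Ha_p$-RCP) if these
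conditions hold with $A=R$. It has the $\Ha_p$ random divergence property
($\Ha_p$-RDP) if they hold with $B=R$.
\end{definition}

By \eqref{mean} and Lemma~\ref{fejer}, conditions (a) and (b) above are those of
Theorem~A when $A=R$, and those of Theorem~B when $B=R$.

\begin{proof}[Proof of Proposition~\ref{reduction}]
Clearly (c) implies (a) and (b). If (c) fails, choose polynomials $P_j$ with
$B(P_j)\le2^{-j}$ and $A(P_j)\ge j$. Neither norm changes when we multiply a
polynomial by $2^{-s}$ or relabel the primes. So we may assume that the $P_j$
have no constant term and involve pairwise disjoint sets of primes. Their
supports are then disjoint, and we can form $D=\sum_jP_j=\sum_nx_nn^{-s}$. Every
$P_j$ lies in the span of $(x_nn^{-s})_n$, so (a) fails.

Next, $D\in\Ha_B$, because
\[
B(\sigma_mD-\sigma_lD)\le\sum_jB(\sigma_mP_j-\sigma_lP_j)\longrightarrow0
\qquad(m,l\to\infty);
\]
indeed, the $j$-th term tends to $0$ and is at most $2^{1-j}$. On the other
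hand, $A(\sigma_mD)\ge A(\sigma_mP_j)$ for every $j$. For $A=R$ this is the
contraction principle. For $A=\|\cdot\|_p$ it follows by integrating out the
variables that do not occur in $P_j$. Thus
$\liminf_mA(\sigma_mD)\ge A(P_j)\ge j$ for all $j$. So $D\notin\Ha_A$, and (b)
fails.
\end{proof}

\section{The connection with type and cotype}\label{sec-type}

Theorems A and B now reduce to the following statement about polynomials.

\begin{theorem}\label{main}
Let $X$ be a complex Banach space.
\begin{enumerate}[label=\rm(\roman*)]
\item For $2\le p<\infty$, the $\Ha_p$-RCP is equivalent to type $2$.
\item For $1\le p\le2$, the $\Ha_p$-RDP is equivalent to cotype $2$.
\end{enumerate}
\end{theorem}

Call a family $\xi=(\xi_k)_{k=1}^N$ of complex random variables
\emph{admissible} if they are independent and symmetric, with $\E|\xi_k|^2=1$
and $\E|\xi_k|^4\le3$. For $x=(x_k)_{k=1}^N$ put
\[
R_\xi(x)=\Big\|\sum_k\xi_kx_k\Big\|_{L_2}.
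\]
A family $\gamma$ of independent standard complex Gaussian variables is
admissible. So is a family of finite sums $\xi_k=\sum_j\eps_{kj}b_{kj}$ with
independent signs $\eps_{kj}$ and $\sum_j|b_{kj}|^2=1$. To see this, expand
$\E|\xi_k|^4$: only terms whose four indices match in pairs survive, and there
are three pairings.

Let $\xi$ be admissible and independent of $(\eps_k)_k$. Then $(\eps_k\xi_k)_k$
has the same law as $\xi$, so the contraction principle gives
\begin{equation}\label{moduli}
\tfrac12R_\xi(x)\le\Big\|\sum_k\eps_k|\xi_k|x_k\Big\|_{L_2}\le2R_\xi(x).
\end{equation}
H\"older's inequality, in the form
$1\le(\E|\xi_k|)^{2/3}(\E|\xi_k|^4)^{1/3}$, shows that $\E|\xi_k|\ge\frac12$. By
Jensen's inequality in $\xi$, the middle term of \eqref{moduli} is at least
$R((\E|\xi_k|\,x_k)_k)\ge\frac12R(x)$. This proves the familiar bound (compare
\cite[Lemma~4.5]{LT})
\begin{equation}\label{lower}
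R(x)\le4R_\xi(x).
\end{equation}

The first lemma serves for the sufficiency. It is a known fact about orthonormal
systems \cite[Theorem~1]{GJ}, and the use of rotation invariance goes back to
Kwapie\'n \cite{Kw}. For characters it has a direct proof.

\begin{lemma}\label{gauss}
Let $x=(x_n)_{n=1}^N$ and $P=\sum_{n=1}^Nx_nn^{-s}$. If $X$ has type $2$ with
constant $T$, then $R_\gamma(x)\le T\|P\|_2$. If $X$ has cotype $2$ with
constant $C$, then $\|P\|_2\le CR_\gamma(x)$.
\end{lemma}

\begin{proof}
For $n\le N$ we may regard $\alpha(n)$ as an element of $\{0,\dots,N-1\}^N$. Let
$f(z)=\sum_nx_nz^{\alpha(n)}$ on $\T^N$, and let $W\subset\T^N$ be the finite
group of points whose coordinates are $N$-th roots of unity. The $w^{\alpha(n)}$
are distinct characters of $W$. So for each $z\in\T^N$ the matrix
$(|W|^{-1/2}(zw)^{\alpha(n)})_{n\le N,\,w\in W}$ has orthonormal rows, and it
maps a standard complex Gaussian vector $(\gamma_w)_{w\in W}$ to another one.
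Therefore
\[
R_\gamma(x)^2=\frac1{|W|}\,\E\Big\|\sum_{w\in W}\gamma_wf(zw)\Big\|^2
=\frac1{|W|}\,\E\Big\|\sum_{w\in W}\eps_w\gamma_wf(zw)\Big\|^2 .
\]
Apply the type or cotype inequality with the $\gamma_w$ fixed. The right side is
then at most $T^2$ times, respectively at least $C^{-2}$ times, the average
$|W|^{-1}\sum_w\|f(zw)\|^2$. The integral of this average over $z$ is
$\|P\|_2^2$.
\end{proof}

The second lemma serves for the necessity. Approximating disjointly supported
functions and separating their spectra is the device of \cite{AB,CMST}. We choose
the supports so that the model function has constant norm, which makes $p$
irrelevant. This choice is a form of the usual reduction to vectors of equal norm
(compare \cite{Ja}, and \cite{RS} for Gaussian integrals of bounded functions).

\begin{lemma}\label{test}
Let $1\le p<\infty$ and let $x=(x_k)_{k=1}^N$ consist of nonzero vectors. There
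are a Dirichlet polynomial $P$ and an admissible family $\xi$ such that
\[
\tfrac12|x|_2\le\|P\|_p\le2|x|_2\qquad\text{and}\qquad R(P)=R_\xi(x).
\]
\end{lemma}

\begin{proof}
We may assume $|x|_2=1$. Split $\T$ into arcs $I_k$ of measure $\|x_k\|^2$. The
functions $\varphi_k=\mathbf 1_{I_k}/\|x_k\|$ have norm one in $L_2(\T)$.
Approximating them in $L_{\max(p,2)}(\T)$ and normalizing, we find $M\ge1$ and
trigonometric polynomials $h_k(u)=\sum_{|j|\le M}b_{kj}u^j$ with
\[
\sum_j|b_{kj}|^2=1\qquad\text{and}\qquad
\sum_k\|x_k\|\,\|h_k-\varphi_k\|_{L_p}\le\tfrac12 .
\]
The exponents $3Mk+j$, for $1\le k\le N$ and $|j|\le M$, are positive and
distinct. Hence
\[
P=\sum_{k,j}b_{kj}x_k\,\big(2^{3Mk+j}\big)^{-s}
\]
satisfies $R(P)=R_\xi(x)$ with $\xi_k=\sum_j\eps_{kj}b_{kj}$. Moreover,
$\|P\|_p$ is the norm of $\sum_ku^{3Mk}h_k(u)x_k$ in $L_p(\T,X)$. This function
is within distance $\frac12$ of $\sum_ku^{3Mk}\varphi_k(u)x_k$, which has norm
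one at every point $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
Suppose that $X$ has type $2$, and let $P$ be a polynomial with coefficient
family $x$. By \eqref{lower} and Lemma~\ref{gauss},
\[
R(P)\le4R_\gamma(x)\le4T\|P\|_2\le4T\|P\|_p .
\]
Conversely, suppose that $R(P)\le K\|P\|_p$ for all polynomials. Given a finite
family $x$, discard its zero vectors and take $P$ and $\xi$ from
Lemma~\ref{test}. By \eqref{lower},
\[
R(x)\le4R_\xi(x)=4R(P)\le4K\|P\|_p\le8K|x|_2 .\qedhere
\]
\end{proof}

This completes the proof of Theorem~A. For cotype we also need a reverse form of
\eqref{lower}. Let $C_N$ be the least constant such that $|y|_2\le C_NR(y)$ for
all families $y$ of at most $N$ vectors in $X$. The sequence $(C_N)_N$ is
nondecreasing. Since $\|y_k\|\le R(y)$, we have $1\le C_N\le\sqrt N$ in every
space. The next proof is the classical level set argument for the Maurey--Pisier
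comparison (see \cite{MP} and \cite[Proposition~9.14]{LT}). We run it on $N$
vectors and use the trivial bound on the low levels, which produces the square
root.

\begin{lemma}\label{upper}
If $x=(x_k)_{k=1}^N$ and $\xi$ is admissible, then
$R_\xi(x)\le12\sqrt{C_N}\,R(x)$.
\end{lemma}

\begin{proof}
Let $m\in\N$, and let $\delta_1,\dots,\delta_N$ be independent
$\{0,1\}$-valued variables, independent of the signs, with
$\Pp(\delta_k=1)\le1/m$. We claim that
\begin{equation}\label{select}
\Big\|\sum_k\eps_k\delta_kx_k\Big\|_{L_2}
\le\min\Big(1,\frac{C_N}{\sqrt m}\Big)R(x).
\end{equation}
By the contraction principle, the left side is nondecreasing in each
$\Pp(\delta_k=1)$. This gives the bound $R(x)$, and lets us assume that all these
probabilities equal $1/m$. Give each index $k$ one of $m$ colours, uniformly and
independently, and let $y_i$ be the sum of the $\eps_kx_k$ of colour $i$. Each
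$y_i$ has the law of $\sum_k\eps_k\delta_kx_k$, and at most $N$ of them are
nonzero. With new independent signs $\eps_i'$, the sum $\sum_i\eps_i'y_i$ has
the law of $\sum_k\eps_kx_k$. So \eqref{select} follows from
\[
m\,\E\|y_1\|^2=\E\sum_{i=1}^m\|y_i\|^2
\le C_N^2\,\E\Big\|\sum_{i=1}^m\eps_i'y_i\Big\|^2=C_N^2R(x)^2 .
\]

Now $|\xi_k|\le2\sum_{j\ge0}\mathbf 1_{\{|\xi_k|>2j\}}$, and
$\Pp(|\xi_k|>2j)\le j^{-4}$ for $j\ge1$ by Markov's inequality. We combine
\eqref{moduli}, the contraction principle and the triangle inequality, and then
use \eqref{select} with $m=\max(1,j^4)$:
\[
R_\xi(x)\le4\sum_{j\ge0}
\Big\|\sum_k\eps_k\mathbf 1_{\{|\xi_k|>2j\}}x_k\Big\|_{L_2}
\le4\Big(1+\sum_{j\ge1}\min\Big(1,\frac{C_N}{j^2}\Big)\Big)R(x).
\]
The last sum is at most $\int_0^\infty\min(1,C_Nt^{-2})\,dt=2\sqrt{C_N}$, and
$1\le\sqrt{C_N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)}]
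Suppose that $X$ has cotype $2$ with constant $C$, so that $C_N\le C$ for all
$N$. For a polynomial $P$ with coefficient family $x$, Lemmas~\ref{gauss} and
\ref{upper} give
\[
\|P\|_p\le\|P\|_2\le CR_\gamma(x)\le12C^{3/2}R(P).
\]
Conversely, suppose that $\|P\|_p\le KR(P)$ for all polynomials. Given a family
$x$ of at most $N$ nonzero vectors, take $P$ and $\xi$ from Lemma~\ref{test}. By
Lemma~\ref{upper},
\[
|x|_2\le2\|P\|_p\le2KR(P)=2KR_\xi(x)\le24K\sqrt{C_N}\,R(x).
\]
Thus $C_N\le24K\sqrt{C_N}$. As $C_N$ is finite, we get $C_N\le(24K)^2$ for every
$N$, and $X$ has cotype $2$.
\end{proof}

\end{document}
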